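\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\title[Blowup for a parabolic system by the maximum principle]
{Construction of blowup solutions for a non-variational parabolic system by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B44, 35K57; Secondary: 35B40, 35B50.}
\keywords{Blowup profile, semilinear parabolic system, maximum principle, log-convexity}

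\begin{document}

\begin{abstract}
Ghoul, Nguyen and Zaag showed that the system
$$\partial_t u=\Delta u+|v|^{p-1}v,\qquad \partial_t v=\mu\Delta v+|u|^{q-1}u$$
in $\RN$, with $p,q>1$ and $\mu>0$, has a solution which blows up at a single point with an explicit, logarithmically corrected profile. We give a short proof of their theorem, including the error estimate and the final profile, in every dimension and for explicit initial data. The main observation is that the flow preserves log-convexity with respect to the variable $|x|^2$. This allows the maximum principle to close the differential equations for the first two Taylor coefficients of the solution at the origin. A pair of explicit barriers then carries the information from the origin to the whole space. No spectral analysis and no topological argument are needed.
\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the formation of singularities for the system
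\begin{equation}\label{PS}
\left\{\begin{array}{ll}
\partial_t u=\Delta u+|v|^{p-1}v,\quad&\partial_t v=\mu\Delta v+|u|^{q-1}u,\\
u(\cdot,0)=u_0,&v(\cdot,0)=v_0,
\end{array}\right.
\end{equation}
posed in $\RN$, with $N\ge1$, $p,q>1$ and $\mu>0$. Bounded initial data generate a unique classical solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\to\infty$ as $t\to T$. We call $a\in\RN$ a \emph{blowup point} if $|u|+|v|$ is unbounded in every neighborhood of $(a,T)$.

For the scalar equation $\partial_tu=\Delta u+|u|^{p-1}u$, blowup on the scale $|x-a|\sim\sqrt{(T-t)|\log(T-t)|}$ was described by Filippas and Kohn \cite{FK} and by Herrero and Vel\'azquez \cite{HV}. Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} constructed such solutions by a spectral decomposition and a topological argument. Two simpler approaches appeared later. For radially decreasing solutions, Souplet \cite{S} obtained sharp upper estimates from the maximum principle, by refining the method of Friedman and McLeod \cite{FM}. Hou, Nguyen and Wang \cite{HNW} replaced the spectral and topological arguments by normalization conditions at the origin and singularly weighted Sobolev estimates of high order; see also \cite{CHNW} for the complex Ginzburg--Landau equation.

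For system \eqref{PS} with $\mu=1$, the behavior near a blowup point was studied by Andreucci, Herrero and Vel\'azquez \cite{AHV} and by Zaag \cite{Z}. For arbitrary $\mu>0$, Mahmoudi, Souplet and Tayachi \cite{MST} proved single point blowup of radially decreasing solutions. A solution with a precise profile was constructed by Ghoul, Nguyen and Zaag \cite{GNZ}. Their proof, written out for $N=1$, follows \cite{BK,MZ,MaZ}. It diagonalizes a linearized operator which is not self-adjoint, estimates a large number of modes together with an infinite-dimensional remainder, and selects the initial data by degree theory. We are not aware of another proof for the system.

Our aim is to prove the main theorem of \cite{GNZ} by elementary means. Put
\begin{equation}\label{constants}
\alpha_1=\frac{p+1}{pq-1},\qquad \alpha_2=\frac{q+1}{pq-1},\qquad
b=\frac{(pq-1)(2pq+p+q)}{4pq(p+1)(q+1)(1+\mu)},
\end{equation}
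and define $\Gamma,\gamma>0$ by $\gamma^p=\alpha_1\Gamma$ and $\Gamma^q=\alpha_2\gamma$.

\begin{theorem}[A blowup solution with prescribed profile]\label{theo}
Let $a\in\RN$, let $s_0$ be large enough in terms of $N,p,q,\mu$, and take
\begin{equation}\label{data}
u_0=\Gamma U_0^{-\alpha_1},\qquad v_0=\gamma U_0^{-\alpha_2},\qquad
U_0(x)=e^{-s_0}+\frac{b}{s_0}\,\frac{|x-a|^2}{1+|x-a|^2}.
\end{equation}
Then the solution of \eqref{PS} has a maximal time $T<1$, and the following hold.

\noindent $(i)$ Both $u$ and $v$ blow up at $a$ at time $T$, and there is no other blowup point.

\noindent $(ii)$ For all $t\in[0,T)$, with $z=(x-a)/\sqrt{(T-t)|\log(T-t)|}$,
\begin{align*}
\big\|(T-t)^{\alpha_1}u(x,t)-\Gamma(1+b|z|^2)^{-\alpha_1}\big\|_{L^\infty(\RN)}&\le\frac{C}{\sqrt{|\log(T-t)|}},\\
\big\|(T-t)^{\alpha_2}v(x,t)-\gamma(1+b|z|^2)^{-\alpha_2}\big\|_{L^\infty(\RN)}&\le\frac{C}{\sqrt{|\log(T-t)|}}.
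\end{align*}

\noindent $(iii)$ For every $x\ne a$, $(u,v)(x,t)\to(u^*,v^*)(x)$ as $t\to T$, where $u^*,v^*\in\mathcal C^2(\RN\setminus\{a\})$ and
$$u^*(x)\sim\Gamma\left(\frac{b|x-a|^2}{2|\log|x-a||}\right)^{-\alpha_1},\qquad
v^*(x)\sim\gamma\left(\frac{b|x-a|^2}{2|\log|x-a||}\right)^{-\alpha_2}\qquad\text{as }x\to a.$$
\end{theorem}

\begin{remark}
Statements $(i)$--$(iii)$ are those of \cite[Theorem 1.1]{GNZ}. Here the data contain no parameter to be tuned, and the proof is the same in all dimensions. It also gives the relative error $\Oc(|\log|x-a||^{-1/2})$ in $(iii)$.
\end{remark}

\begin{remark}
A second theorem of \cite{GNZ} asserts stability under arbitrary small perturbations of the data in $L^\infty$. We do not reprove it, since our argument uses radial symmetry.
\end{remark}

The proof rests on the fact that \eqref{PS} is cooperative for every $\mu>0$. We regard the solution as a function of $\xi=|x-a|^2$ and make three steps.

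\noindent - The functions $\log u$ and $\log v$ stay convex in $\xi$. Hence $u$, $v$ and their logarithmic derivatives in $\xi$ are bounded by their values at $\xi=0$.

\noindent - The values and the first $\xi$-derivatives at $\xi=0$ obey differential equations which are closed up to the second derivatives. In self-similar scale, the second derivatives solve a damped cooperative system. By the first step, the maximum principle determines them at $\xi=0$ to leading order. This yields the logarithmic law and the constant $b$.

\noindent - Away from $a$, the solution lies between two explicit barriers. This gives $(i)$, $(ii)$ and $(iii)$ together.

\noindent The time $T$ is not prescribed but read off from the solution, so there is no unstable direction to remove.

Several ingredients have precedents. Formal expansions like that of Section \ref{sec:formal} go back to Hocking, Stewartson and Stuart \cite{HSS}. Deriving the blowup law from Taylor coefficients at the origin, with a damped remainder, is the idea of \cite{HNW,CHNW}. Upper and lower solutions were used to construct blowup patterns by Bressan \cite{B}, and global space-time profiles of the form \eqref{outer} appear in \cite{S} for the scalar equation. The preservation of convexity properties in $x$ by parabolic flows is a classical subject; see \cite{IPS} and its references. What we add is the use of log-convexity in $|x|^2$, and the resulting estimate of the second derivatives (Lemmas \ref{lem:convex} and \ref{lem:second}). The only results used without proof are local well-posedness and standard parabolic regularity (see for instance \cite{QS}).

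Section \ref{sec:formal} changes the unknowns and explains the value of $b$. Section \ref{sec:setting} sets up the problem and proves log-convexity. In Section \ref{sec:proof} we deduce Theorem \ref{theo} from two propositions, which are proved in Section \ref{sec:tech}. The appendix contains the maximum principle.

\section{A formal derivation of the profile.}\label{sec:formal}

By translation, we take $a=0$. Throughout, $i\in\{1,2\}$ and $j=3-i$. Set
$$(p_1,p_2)=(p,q),\qquad(\mu_1,\mu_2)=(1,\mu),\qquad m_i=\alpha_i+1.$$
From \eqref{constants} we have $m_1=\frac{p(q+1)}{pq-1}$ and $m_2=\frac{q(p+1)}{pq-1}$, so that
\begin{equation}\label{identities}
m_i=p_i\alpha_j,\qquad \frac1b=\frac{4(1+\mu)m_1m_2}{m_1+m_2}.
\end{equation}
For positive solutions, the functions $u_1=u/\Gamma$ and $u_2=v/\gamma$ satisfy
\begin{equation}\label{eq:u}
\partial_tu_i=\mu_i\Delta u_i+\alpha_iu_j^{p_i},
\end{equation}
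and the functions $U_i=u_i^{-1/\alpha_i}$ satisfy
\begin{equation}\label{eq:U}
\partial_tU_i=\mu_i\Big(\Delta U_i-m_i\frac{|\nabla U_i|^2}{U_i}\Big)-\Big(\frac{U_i}{U_j}\Big)^{m_i}.
\end{equation}

The rest of this section is heuristic and is not used in the proof. In the new unknowns the expected profile is a quadratic polynomial, $U_1\approx U_2\approx\tau(t)+\ep(t)|x|^2$ with $\ep$ small. Divide \eqref{eq:U} by $m_i$ and add the two equations. The coupling terms then contribute $-\frac1{m_1}-\frac1{m_2}$, up to an error which is quadratic in $U_1/U_2-1$. Comparing the coefficients of $1$ and of $|x|^2$, we find
$$\dot\tau\approx-1,\qquad\Big(\frac1{m_1}+\frac1{m_2}\Big)\dot\ep\approx-4(1+\mu)\frac{\ep^2}{\tau}.$$
By \eqref{identities}, the second relation reads $\tau\dot\ep\approx-\ep^2/b$. Thus $\tau\approx T-t$ and $\ep\approx b/|\log(T-t)|$, in agreement with Theorem \ref{theo}.

\section{Setting of the problem.}\label{sec:setting}

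From now on, $C$ and the constants in $\Oc(\cdot)$ depend only on $N,p,q,\mu$, and $s_0$ is large in terms of these parameters. We write
$$\xi=|x|^2,\qquad\eta=\frac{\xi}{1+\xi},\qquad\tau_0=e^{-s_0},\qquad\ep_0=\frac b{s_0},$$
and we may assume $4\tau_0\le\ep_0^2$ and $\tau_0+\ep_0\le1$. Let $(u_1,u_2)$ be the maximal solution of \eqref{eq:u} with $U_i(\cdot,0)=U_0=\tau_0+\ep_0\eta$, and let $T\le\infty$ be its existence time. The data are radial, at least $1$, and smooth with bounded derivatives. So the $u_i$ are radial, at least $1$, and smooth with bounded derivatives on $\RN\times[0,t_1]$ for every $t_1<T$.

A prime denotes $\partial_\xi$ and a dot denotes $d/dt$. If $f$ is an even smooth function of $r=\sqrt\xi$ with bounded derivatives, then so is $f'=\frac12\int_0^1(\partial_r^2f)(\lambda r)\,d\lambda$. Hence the $\xi$-derivatives of $u_i$ are bounded for $t\le t_1$, and they may be viewed as smooth radial functions on $\Rb^n$ for any $n$. For radial functions on $\Rb^n$ we have $\nabla f\cdot\nabla g=4\xi f'g'$, and the Laplacian $\Delta_n$ satisfies
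\begin{equation}\label{radial}
\Delta_nf=4\xi f''+2nf',\qquad(\Delta_nf)'=\Delta_{n+2}f'.
\end{equation}

\begin{lemma}[Log-convexity in $\xi$]\label{lem:convex}
For every $t\in[0,T)$, the function $\log u_i$ is convex in $\xi$. Moreover, $u_i'<0\le u_i''$, and both $u_i$ and $|u_i'|/u_i$ are maximal at $\xi=0$.
\end{lemma}

\begin{proof}
The function $h_i=\log u_i$ solves
$$\partial_th_i=\mu_i\big(\Delta_Nh_i+4\xi (h_i')^2\big)+E_i,\qquad E_i=\alpha_ie^{p_ih_j-h_i}>0.$$
By \eqref{radial}, the function $k_i=h_i''$ solves
$$\partial_tk_i=\mu_i\big(\Delta_{N+4}k_i+8\xi h_i'k_i'+16h_i'k_i+8\xi k_i^2\big)+E_i\big(p_ik_j-k_i+(p_ih_j'-h_i')^2\big).$$
Dropping the two squares, we get in $\Rb^{N+4}$
$$\partial_tk_i-\mu_i\Delta k_i\ge2\mu_i\nabla h_i\cdot\nabla k_i+(16\mu_ih_i'-E_i)k_i+p_iE_ik_j.$$
At $t=0$ we have $k_i\ge0$, because $U_0$ is concave in $\xi$. Lemma \ref{lem:max} gives $k_i\ge0$ for all $t<T$, and so $u_i''\ge0$.

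A bounded convex function on $[0,\infty)$ is nonincreasing. Hence $h_i'(0,t)\le h_i'\le0$, which gives the last assertion. Finally, $-u_i'$ is positive at $t=0$, and
$$(\partial_t-\mu_i\Delta_{N+2})(-u_i')=-\alpha_ip_iu_j^{p_i-1}u_j'\ge0.$$
By Duhamel's formula, it stays positive.
\end{proof}

We shall follow the Taylor coefficients
$$\tau_i(t)=U_i(0,t)>0,\qquad\ep_i(t)=U_i'(0,t)>0,\qquad X_i(t)=U_i''(0,t).$$
Evaluating \eqref{eq:U} and its $\xi$-derivative at $\xi=0$ gives
\begin{align}
\dot\tau_i&=2N\mu_i\ep_i-\Big(\frac{\tau_i}{\tau_j}\Big)^{m_i},\label{ode:tau}\\
\dot\ep_i&=(2N+4)\mu_iX_i-4m_i\mu_i\frac{\ep_i^2}{\tau_i}
-m_i\Big(\frac{\tau_i}{\tau_j}\Big)^{m_i}\Big(\frac{\ep_i}{\tau_i}-\frac{\ep_j}{\tau_j}\Big).\label{ode:eps}
\end{align}
The roles of $\tau$ and $\ep$ in Section \ref{sec:formal} are played by
$$\tau=\tau_1,\qquad\ep=\ep_1^{\frac{m_2}{m_1+m_2}}\,\ep_2^{\frac{m_1}{m_1+m_2}}.$$
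The deviation from the formal picture is measured by
$$\rho=\log\frac{\tau_1}{\tau_2},\qquad\sigma=\log\frac{\ep_1}{\ep_2},\qquad
\delta=|\rho|+|\sigma|+\frac{\tau}{\ep^2}\big(|X_1|+|X_2|\big).$$
At $t=0$ we have $\tau=\tau_0$, $\ep=\ep_0$, $\rho=\sigma=0$ and $\delta=4\tau_0/\ep_0\le\ep_0$.

\begin{definition}[Bootstrap regime]\label{def:trap}
For $0<t_1<T$, the solution is \emph{trapped on} $[0,t_1]$ if $\delta\le\ep^{2/3}$ and $\ep\le2\ep_0$ on that interval.
\end{definition}

\section{Proof of the theorem assuming two technical propositions.}\label{sec:proof}

The first proposition improves the bootstrap bounds. It is proved in Sections \ref{sec:ode} and \ref{sec:second}.

\begin{proposition}[Dynamics at the origin]\label{prop:dyn}
If the solution is trapped on $[0,t_1]$, then on that interval
\begin{equation}\label{dyn}
\delta\le C\ep,\qquad\dot\tau=-1+\Oc(\ep),\qquad\tau\dot\ep=-\frac{\ep^2}{b}+\Oc(\ep^3),\qquad
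\sup_{\xi\ge0}|u_i''|\le C\ep^2\tau^{-\alpha_i-2}.
\end{equation}
\end{proposition}

It implies blowup and describes the solution near the origin.

\begin{lemma}[The inner region]\label{lem:inner}
We have $T=\tau_0(1+\Oc(1/s_0))$. Moreover, for $0\le t<T$ and $s=|\log(T-t)|$,
\begin{equation}\label{inner}
U_i=T-t+\frac{b\xi}{s}+\Oc\Big(\frac{T-t}{s}\Big)\qquad\text{if }\ \xi\le2(T-t)\sqrt s.
\end{equation}
\end{lemma}

\begin{proof}
Both inequalities of Definition \ref{def:trap} are strict at $t=0$. As long as they hold, \eqref{dyn} shows that $\ep$ decreases and that $\delta\le C\ep<\ep^{2/3}$, so they remain strict. By continuity, \eqref{dyn} holds on all of $[0,T)$.

Since $\tau>0$ and $\dot\tau\le-\frac12$, the time $T$ is finite. By Lemma \ref{lem:convex}, $\|u_i(t)\|_{L^\infty}=\tau_i^{-\alpha_i}$. As $\rho$ is bounded, this forces $\tau\to0$ as $t\to T$. We integrate $\dot\tau$ over $(t,T)$ and use that $\ep$ decreases. This gives
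$$\tau=(T-t)(1+\Oc(\ep)),$$
and in particular the estimate of $T$. Consequently
$$\frac{d}{ds}\Big(\frac b\ep\Big)=-(T-t)\frac{b\dot\ep}{\ep^2}=1+\Oc(\ep).$$
At $t=0$ we have $b/\ep=s_0=s+\Oc(1/s_0)$. A first integration gives $b/\ep\ge s/2$, and a second one gives $b/\ep=s+\Oc(\log s)$. Hence
\begin{equation}\label{laws}
\tau=(T-t)\Big(1+\Oc\Big(\frac1s\Big)\Big),\qquad\ep=\frac bs+\Oc\Big(\frac{\log s}{s^2}\Big).
\end{equation}

Put $w=\ep\xi/\tau$. Since $\tau_i/\tau$ and $\ep_i/\ep$ equal $1+\Oc(\ep)$, Taylor's formula and the last bound in \eqref{dyn} give
$$\tau^{\alpha_i}u_i=1-\alpha_iw+\Oc(\ep+w^2).$$
If $\xi\le2(T-t)\sqrt s$, then $w^2=\Oc(1/s)$, and so $U_i=\tau+\ep\xi+\Oc(\tau/s)$. Together with \eqref{laws}, this is \eqref{inner}.
\end{proof}

To describe the remaining region, define for $x\neq0$
$$L(x)=\log\Big(\frac1T+\frac1\eta\Big)\ge s_0-1,\qquad\theta(x)=\frac{b\eta}{L}.$$
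Fix $\ell=1+1/\min(\alpha_1,\alpha_2)$. If $\eta\ge T-t$, then $\log(1/\eta)\le L\le s+\log2$. Since $T-t=e^{-s}$, it follows that
\begin{equation}\label{match}
L=s+\Oc(\log s)\quad\text{and}\quad\xi=\eta\big(1+\Oc(1/s)\big)\qquad\text{if }\ T-t\le\eta\le(T-t)s^\ell.
\end{equation}
The second proposition is proved in Section \ref{sec:outer}.

\begin{proposition}[The outer region]\label{prop:outer}
For $x\ne0$ and $0\le t<T$,
\begin{equation}\label{outer}
U_i=T-t+\theta+\Oc\big(\theta L^{-1/2}\big)\qquad\text{if }\ T-t\le\eta L^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo}]
$(i)$ By \eqref{inner}, $u_i(0,t)\sim(T-t)^{-\alpha_i}$, so both components blow up at the origin. Let $r>0$. On $\{|x|\ge r\}$, the functions $\eta L^{-1/2}$ and $\theta$ have positive lower bounds. By \eqref{outer}, $U_i\ge\theta/2$ on this set for $t$ close to $T$. Hence $u_1$ and $u_2$ are bounded on $\{|x|\ge r\}\times[0,T)$.

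$(ii)$ We claim that
\begin{equation}\label{relative}
U_i=\Big(T-t+\frac{b\xi}s\Big)\big(1+\Oc(s^{-1/2})\big)\qquad\text{if }\ \xi\le(T-t)s^\ell.
\end{equation}
For $\xi\le2(T-t)\sqrt s$, this follows from \eqref{inner}. In the rest of the range, \eqref{match} applies. It shows that $T-t\le\eta L^{-1/2}$ and that $\theta=\frac{b\xi}{s}(1+\Oc(\frac{\log s}s))$. So \eqref{relative} follows from \eqref{outer}.

Raising \eqref{relative} to the power $-\alpha_i$, we get
$$\big|(T-t)^{\alpha_i}u_i-(1+b|z|^2)^{-\alpha_i}\big|\le Cs^{-1/2}\qquad\text{if }\ |z|^2\le s^{\ell-1}.$$
At $|z|^2=s^{\ell-1}$, both terms on the left are $\Oc(1/s)$, by \eqref{relative} and the choice of $\ell$. Both are positive and decreasing in $|z|$. Thus the estimate holds for all $z$.

$(iii)$ On $\{|x|\ge r\}\times[0,T)$ we have $1\le u_i\le C(r,s_0)$. By interior parabolic regularity, all space and time derivatives of $u_i$ are bounded on $\{|x|\ge2r\}\times[T/2,T)$. Hence $u_i(\cdot,t)$ converges in $\mathcal C^2_{loc}(\RN\setminus\{0\})$ to some $u_i^*$. Letting $t\to T$ in \eqref{outer} gives
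$$u_i^*=\theta^{-\alpha_i}\big(1+\Oc(L^{-1/2})\big).$$
As $x\to0$, we have $\eta=|x|^2+\Oc(|x|^4)$ and $L-2|\log|x||\to0$. This concludes the proof.
\end{proof}

\section{Proof of the technical propositions.}\label{sec:tech}

In Sections \ref{sec:ode} and \ref{sec:second}, the solution is trapped on $[0,t_1]$, and all estimates refer to that interval.

\subsection{The differential equations at the origin.}\label{sec:ode}

\begin{lemma}[The two components stay close]\label{lem:ode}
We have $|\rho|+|\sigma|\le C\ep$, $\dot\tau=-1+\Oc(\ep)$ and
\begin{equation}\label{epslaw}
\frac{\tau\dot\ep}{\ep}=-\frac\ep b+\Oc(\delta^2+\ep\delta)=\Oc(\ep).
\end{equation}
\end{lemma}

\begin{proof}
The ratios $\tau_i/\tau$ and $\ep_i/\ep$ equal $1+\Oc(\delta)$. Also $\tau X_i/\ep_i=\Oc(\ep\delta)$ and $\delta^2\le\ep$. Expanding \eqref{ode:tau} and \eqref{ode:eps} in $\rho$ and $\sigma$, we obtain
\begin{align}
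\dot\tau_i&=-1+(-1)^im_i\rho+\Oc(\ep),\label{exp:tau}\\
\frac{\tau\dot\ep_i}{\ep_i}&=-4m_i\mu_i\ep+(-1)^im_i(\sigma-\rho)+\Oc(\delta^2+\ep\delta).\label{exp:eps}
\end{align}
Multiply \eqref{exp:eps} by $m_j/(m_1+m_2)$ and sum over $i$. The terms in $\sigma-\rho$ cancel, and \eqref{identities} gives \eqref{epslaw}.

Next, $\tau\dot\rho=\dot\tau_1-e^\rho\dot\tau_2$, so that \eqref{exp:tau} and \eqref{exp:eps} yield
$$\tau\dot\rho=-(m_1+m_2-1)\rho+\Oc(\ep),\qquad\tau\dot\sigma=-(m_1+m_2)(\sigma-\rho)+\Oc(\ep).$$
By \eqref{epslaw}, the quotient $y=\rho/\ep$ solves $\tau\dot y=-c(t)y+\Oc(1)$, where $c(t)=m_1+m_2-1+\Oc(\ep)\ge1$. Since $y(0)=0$, we get $|y|\le C$. The same argument now applies to $\sigma/\ep$. Finally, the estimate of $\dot\tau$ follows from \eqref{exp:tau}.
\end{proof}

\subsection{The second derivatives.}\label{sec:second}

Introduce the normalized functions
$$W_i=\tau^{\alpha_i}u_i,\qquad\omega_i=-\frac{\tau u_i'}{\alpha_i\ep u_i},\qquad F_i=\frac{\tau^{\alpha_i+2}u_i''}{\alpha_i\ep^2}.$$
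They are nonnegative and satisfy
\begin{equation}\label{relations}
W_i'=-\alpha_i\frac\ep\tau\,\omega_iW_i,\qquad(\omega_iW_i)'=-\frac\ep\tau F_i.
\end{equation}
At $\xi=0$ we have $W_i=(\tau/\tau_i)^{\alpha_i}$ and $\omega_i=\tau\ep_i/(\ep\tau_i)$. By Lemmas \ref{lem:convex} and \ref{lem:ode},
\begin{equation}\label{domination}
W_i\le W_i(0,t)=1+\Oc(\ep),\qquad\omega_i\le\omega_i(0,t)=1+\Oc(\ep).
\end{equation}
We also set
$$\zeta=\ep\Big(K+\frac\xi\tau\Big),\qquad K=8(N+4)\max(1,\mu).$$

\begin{lemma}[Two-sided bound for the second derivatives]\label{lem:second}
For all $\xi\ge0$,
$$m_i-C\zeta\le F_i\le m_i+C\ep.$$
\end{lemma}

\begin{proof}
\emph{Step 1: The equation.} Differentiating \eqref{eq:u} twice, we get
$$(\partial_t-\mu_i\Delta_{N+4})u_i''=\alpha_ip_iu_j^{p_i-1}u_j''+\alpha_ip_i(p_i-1)u_j^{p_i}\Big(\frac{u_j'}{u_j}\Big)^2.$$
Multiply by $\tau^{\alpha_i+3}/(\alpha_i\ep^2)$ and use $p_i\alpha_j=m_i$. The result is
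$$\Lc_iF=m_i(m_i-\alpha_j)W_j^{p_i}\omega_j^2,$$
where, for a pair $f=(f_1,f_2)$,
$$\Lc_if=\tau(\partial_t-\mu_i\Delta_{N+4})f_i+e_if_i-m_iW_j^{p_i-1}f_j,\qquad
e_i=-(\alpha_i+2)\dot\tau+\frac{2\tau\dot\ep}\ep.$$
After division by $\tau$, this is an operator to which Lemma \ref{lem:max} applies in $\Rb^{N+4}\times(0,t_1]$. By Lemma \ref{lem:ode}, $e_i=m_i+1+\Oc(\ep)$. For the constant pair $m=(m_1,m_2)$ we have $\Lc_im=m_i(e_i-m_jW_j^{p_i-1})$. Since $m_i+1-m_j=m_i-\alpha_j$, subtraction gives
\begin{equation}\label{eq:F}
\Lc_i(F-m)=m_i(m_i-\alpha_j)\big(W_j^{p_i}\omega_j^2-1\big)+m_im_j\big(W_j^{p_i-1}-1\big)+\Oc(\ep).
\end{equation}
Note that $m_i-\alpha_j=(p_i-1)\alpha_j>0$.

\smallskip
\emph{Step 2: Two supersolutions.} By \eqref{domination}, $e_i-m_iW_j^{p_i-1}\ge1-C\ep$. By \eqref{epslaw} and $\dot\tau<0$, we have $\tau\dot\ep\ge-C\ep^2$ and $\tau\partial_t\zeta\ge-C\ep\zeta$. Moreover, $\tau\mu_i\Delta_{N+4}\zeta=2(N+4)\mu_i\ep\le\zeta/4$. Therefore
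\begin{equation}\label{super}
\Lc_i(\ep,\ep)\ge\frac\ep2,\qquad\Lc_i(\zeta,\zeta)\ge\frac\zeta2.
\end{equation}

\smallskip
\emph{Step 3: The initial time.} A direct computation gives
$$F_i(\xi,0)=\Big(\frac{\tau_0}{U_0}\Big)^{m_i+1}\Big(\frac{m_i}{(1+\xi)^4}+\frac{2U_0}{\ep_0(1+\xi)^3}\Big).$$
The contribution of the first fraction lies between $m_i-C\ep_0\xi/\tau_0$ and $m_i$, because $1\le U_0/\tau_0\le1+\ep_0\xi/\tau_0$ and $\xi\le\ep_0\xi/\tau_0$. That of the second lies between $0$ and $2\tau_0/\ep_0\le\ep_0$. So both bounds of the lemma hold at $t=0$.

\smallskip
\emph{Step 4: The upper bound.} By \eqref{domination} and \eqref{eq:F}, $\Lc_i(F-m)\le C\ep$. In view of \eqref{super} and Step 3, Lemma \ref{lem:max} applies to $f_i=m_i+C_1\ep-F_i$ for a large constant $C_1$. This proves the upper bound.

\smallskip
\emph{Step 5: The lower bound.} We now know that $0\le F_i\le C$. Integrating \eqref{relations} from $\xi=0$ and using \eqref{domination}, we get $W_i\ge1-C\zeta$ and $\omega_iW_i\ge1-C\zeta$. Since $W_i\le1+C\ep$, also $\omega_i\ge1-C\zeta$. As these functions are nonnegative, their positive powers and products obey lower bounds of the same form. Thus \eqref{eq:F} gives $\Lc_i(F-m)\ge-C\zeta$. In view of \eqref{super} and Step 3, Lemma \ref{lem:max} applies to $f_i=F_i-m_i+C_2\zeta$ for a large constant $C_2$.
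\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyn}]
The bound on $u_i''$ is the estimate $0\le F_i\le C$. At $\xi=0$, Lemma \ref{lem:second} gives $F_i(0,t)=m_i+\Oc(\ep)$. On the other hand, differentiating $u_i=U_i^{-\alpha_i}$ twice gives
$$F_i(0,t)=\Big(\frac\tau{\tau_i}\Big)^{m_i+1}\,\frac{m_i\ep_i^2-\tau_iX_i}{\ep^2}.$$
By Lemma \ref{lem:ode}, $\tau_i/\tau$ and $\ep_i/\ep$ equal $1+\Oc(\ep)$. Hence $\tau X_i/\ep^2=\Oc(\ep)$, and so $\delta\le C\ep$. Inserting this in \eqref{epslaw} gives the equation for $\ep$. The equation for $\tau$ is part of Lemma \ref{lem:ode}.
\end{proof}

\subsection{The outer region.}\label{sec:outer}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
We use the comparison principle in
$$\Omega=\big\{(x,t):\ x\ne0,\ 0<t<T,\ T-t<\eta L^{-1/2}\big\}.$$

\emph{Step 1: The parabolic boundary.} We claim that there is a constant $C_3$ such that
\begin{equation}\label{boundary}
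|U_i-(T-t)-\theta|\le C_3\,\eta L^{-3/2}
\end{equation}
on the lateral boundary $\{T-t=\eta L^{-1/2}\}$ and on the bottom $\{t=0,\ T\le\eta L^{-1/2}\}$.

On the lateral boundary we have $\eta\ge T-t$, hence $L\le2s$ and $\eta\le(T-t)\sqrt{2s}$. By \eqref{match}, $\xi\le2(T-t)\sqrt s$ and
$$\frac{b\xi}s-\theta=\Oc\Big(\frac{\eta\log s}{s^2}\Big)=\Oc\Big(\frac{T-t}{s}\Big).$$
Since $(T-t)/s\le2\eta L^{-3/2}$, estimate \eqref{boundary} follows from \eqref{inner}.

On the bottom we have $\eta\ge T$, hence $L=s_0+\Oc(1)$. By Lemma \ref{lem:inner},
$$U_0-T-\theta=\tau_0-T+b\eta\Big(\frac1{s_0}-\frac1L\Big)=\Oc\Big(\frac TL+\frac\eta{L^2}\Big)=\Oc\big(\eta L^{-3/2}\big).$$

\smallskip
\emph{Step 2: The barriers.} For a constant $A\ge C_3$ to be chosen, let
$$Z^\pm=T-t+\theta\pm Y,\qquad Y=\frac AL\big(2\eta L^{-1/2}-(T-t)\big).$$
Where $0<T-t\le\eta L^{-1/2}$, we have
\begin{equation}\label{Y}
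A\eta L^{-3/2}\le Y\le2A\eta L^{-3/2}\le\frac\theta2.
\end{equation}
The last inequality holds if $4A\le b\sqrt{s_0-1}$, which we assume. By \eqref{boundary}, $Z^-\le U_i\le Z^+$ on the parabolic boundary of $\Omega$.

Let $D=\xi\partial_\xi$. Then $D\eta=\eta(1-\eta)$ and $DL=-(1-\eta)T/(T+\eta)$. It follows that $|D\eta|+|D^2\eta|\le C\eta$ and $|DL|+|D^2L|\le C$. So each of the functions $f=\eta/L$, $\eta L^{-3/2}$, $1/L$ satisfies $\xi|f'|+\xi^2|f''|\le Cf$. For $Z=Z^\pm$ we deduce that in $\Omega$
$$\xi|Z'|+\xi^2|Z''|\le C\Big(\theta+A\eta L^{-3/2}+\frac{A(T-t)}L\Big)\le C\theta,\qquad Z\ge\frac\theta2.$$
Using \eqref{radial} and $\eta\le\xi$, we obtain
$$\mu_i\Big|\Delta Z-m_i\frac{|\nabla Z|^2}Z\Big|\le\frac{C\theta}\xi\le\frac{C_4}L,$$
where $C_4$ depends neither on $A$ nor on $s_0$. We fix $A=\max(C_3,C_4)$, and then take $s_0$ large. Since $\partial_tZ^\pm+1=\pm A/L$, the quantity
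$$R_i(Z)=\partial_tZ+1-\mu_i\Big(\Delta Z-m_i\frac{|\nabla Z|^2}Z\Big)$$
satisfies $R_i(Z^-)\le0\le R_i(Z^+)$ in $\Omega$.

\smallskip
\emph{Step 3: Comparison.} The functions $w_i^\pm=(Z^\pm)^{-\alpha_i}$ satisfy
$$\partial_tw_i^\pm-\mu_i\Delta w_i^\pm-\alpha_i(w_j^\pm)^{p_i}=-\alpha_i(Z^\pm)^{-m_i}R_i(Z^\pm).$$
Thus $w^+$ is a subsolution and $w^-$ is a supersolution of \eqref{eq:u} in $\Omega$. For $t\le t_1<T$ they are bounded, because $Z^\pm\ge T-t_1$. We apply Lemma \ref{lem:max} in $\Omega\cap\{t\le t_1\}$ to the pairs $u_i-w_i^+$ and $w_i^--u_i$. The coupling coefficients are difference quotients of the increasing function $w\mapsto\alpha_iw^{p_i}$, so they are nonnegative and bounded. As $t_1<T$ is arbitrary, we conclude that $Z^-\le U_i\le Z^+$ in $\Omega$. By \eqref{Y} and $\eta L^{-3/2}=\theta L^{-1/2}/b$, this proves \eqref{outer}.
\end{proof}

\appendix

\section{An elementary maximum principle.}

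The following lemma is classical. We include the proof because the domain need not be a cylinder.

\begin{lemma}[Cooperative systems]\label{lem:max}
Let $\Omega$ be a relatively open subset of $\Rb^n\times(0,t_1]$. Let $f_1,f_2$ be continuous and bounded below on $\overline\Omega$, of class $\mathcal C^{2,1}$ in $\Omega$, and nonnegative on $\overline\Omega\setminus\Omega$. Assume that
$$\partial_tf_i-\mu_i\Delta f_i\ge B_i\cdot\nabla f_i+c_if_i+d_if_j\quad\text{in }\Omega,$$
where $B_i,c_i,d_i$ are bounded and $d_i\ge0$. Then $f_1,f_2\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
For $\Lambda$ large, the function $\phi=e^{\Lambda t}(1+|x|^2)$ satisfies
$$\partial_t\phi-\mu_i\Delta\phi>B_i\cdot\nabla\phi+(c_i+d_i)\phi.$$
Let $\nu>0$. The functions $g_i=f_i+\nu\phi$ satisfy the inequalities of the lemma strictly. They are positive on $\overline\Omega\setminus\Omega$ and for large $|x|$. So the set $\{\min(g_1,g_2)\le0\}$ is a compact subset of $\Omega$. If it is not empty, take a point of it with the smallest $t$. At this point, for some $i$,
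$$g_i=0,\qquad\nabla g_i=0,\qquad\Delta g_i\ge0,\qquad\partial_tg_i\le0,\qquad g_j\ge0.$$
This contradicts the strict inequality. Hence $g_1,g_2>0$, and we let $\nu\to0$.
\end{proof}

\end{document}
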